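\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\uA}{\underline{A}}
\newcommand{\cx}{\leq_{cx}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The lowest model-free price of an American option}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
European option prices fix the marginal laws of the discounted asset price, but they do not fix the price of an American option. Hobson and Norgilas (Robust bounds for the American put, Finance and Stochastics, 23:359--395, 2019) used the left-curtain coupling to find the highest consistent price of a put with two exercise dates. The lowest price is of a different nature. It is the value of a min-max problem, in which a martingale is chosen and the holder then stops it optimally.

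We determine the lowest price for arbitrary marginals and arbitrary convex Lipschitz payoffs, with any number of exercise dates and in continuous time. It is the most the holder can collect when the unexercised mass is carried from each date to the next by its shadow. The bound is attained by a model, and it is enforced by pathwise sub-hedges with non-randomised Markovian exercise rules. For the put it is given by an iterated convex hull. If the marginals vary continuously and have connected supports, then the bound is also sharp among continuous martingales. Outside degenerate cases it lies strictly below the local volatility price.
\end{abstract}

\section{Introduction}

Suppose that European calls and puts of every strike are traded at a family of maturities. Their prices determine the laws $\mu_t$ of the discounted asset price $M_t$, and a model agrees with the market precisely when $M$ is a martingale with these marginals. The range of consistent prices of a path-dependent claim is then found by optimising a linear functional over such martingales. This point of view goes back to Hobson \cite{Hobson98}. Through the work of Beiglb\"ock et al.\ \cite{BHP} and Galichon et al.\ \cite{GHT} it became the theory of martingale optimal transport.

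A basic object of that theory is the \emph{shadow} $S^\nu(\gamma)$ of Beiglb\"ock and Juillet \cite{BJ}: the least dispersed part of $\nu$ into which a martingale can carry the mass $\gamma$. Taking shadows from left to right gives the left-curtain coupling, which Henry-Labord\`ere and Touzi \cite{HLT} showed to be optimal for a large class of costs. Other orderings of the initial mass give the shadow couplings of \cite{BJshadow}, and Nutz et al.\ \cite{NST} and Br\"uckerhoff et al.\ \cite{BHJ} treat several marginals. Beiglb\"ock et al.\ \cite{BHN} expressed the shadow through a convex hull, and Hobson and Norgilas \cite{HNconstruction} used this expression to construct the left-curtain coupling for general marginals.

One of the motivations for that construction is the pricing of American options. Neuberger \cite{Neuberger} and Hobson and Neuberger \cite{HobsonNeuberger} initiated the study of the \emph{highest} consistent price. Duality theorems are given by Aksamit et al.\ \cite{ADOT} and Guo and Ob{\l}\'oj \cite{GuoObloj}. With two exercise dates, Hobson and Norgilas found the highest price of the put \cite{HNput} and, under a dispersion assumption, of general convex payoffs \cite{HNconvex}. In these problems the model and the stopping time are chosen with the same objective, and the two suprema merge into one linear problem.

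The \emph{lowest} price,
\[
\uA=\inf_{\text{models}}\ \sup_{\tau}\ \E[a(\tau,M_\tau)],
\]
tells us how much of the value of early exercise is guaranteed by the European prices. Here the two optimisations are opposed. The objective is a nested, non-linear function of the transition kernels, the marginal constraints prevent dynamic programming in the price variable, and there is no evident reason for the holder's best defence to be Markovian. Bayraktar et al.\ \cite{BHZ} identified the sub-hedging price as a supremum over stopping rules of an infimum over models, and showed that in general the two cannot be exchanged. The exchange is possible if the option may be exercised in fractions (Bayraktar and Zhou \cite{BZ}), or under suitable assumptions on the family of models (Belomestny et al.\ \cite{BHKN}). Cox and Hoeggerl \cite{CoxHoeggerl} gave necessary conditions on American put prices in terms of European puts of the same maturity. These results do not say what the lowest price is.

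Our aim is \emph{to find the lowest price of an American option with convex payoff, for any set of marginals, in discrete and in continuous time}. With $n$ dates, marginals $\mu_1,\ldots,\mu_n$ and payoffs $a_1,\ldots,a_n$, the answer is
\begin{equation}\label{eq:intro}
\uA=\max\Big\{\sum_{i=1}^n\int a_i\,d(\lambda_i-\gamma_i)\ :\ \lambda_1=\mu_1,\quad 0\leq\gamma_i\leq\lambda_i,\quad \lambda_{i+1}=S^{\mu_{i+1}}(\gamma_i)\Big\}.
\end{equation}
Thus the holder decides which part $\gamma_i$ of the surviving mass $\lambda_i$ to keep, and that part moves to its shadow. From a maximiser we build, by drawing chords, a pathwise sub-hedge whose value is $\uA$. Its exercise rule looks only at the date and the current price. For the put this rule is a threshold rule, the sub-hedge uses finitely many strikes, and \eqref{eq:intro} becomes a maximum over $n-1$ numbers of an iterated convex hull. In continuous time the lowest price is attained, and is the increasing limit of \eqref{eq:intro} as dates are added.

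The main difficulty is to produce one model in which \emph{no} stopping time earns more than \eqref{eq:intro}. Shadows of different sets of paths are usually incompatible with each other. Shadows of nested sets, however, are compatible, and this is the property on which the couplings of \cite{BJ,BJshadow} rest. By a minimax argument, used in a similar way in \cite{BZ}, it suffices to defeat one fractional exercise strategy at a time. Such a strategy is an average of stopping rules whose surviving sets are nested, and so one model can move the survivors of all of them by shadows. The passage to level sets is classical for randomised stopping times, and it also underlies the extension of submodular functions due to Lov\'asz \cite{Lovasz}.

It is natural to ask whether the local volatility model of Dupire \cite{Dupire}, which gives the holder no information beyond the price, is the cheapest calibrated model. We show that outside degenerate cases it is not, even among continuous martingales. The difference can be the whole of the early exercise premium. There is a martingale with the marginals of Brownian motion under which a put with a strictly decreasing discounted strike is worth exactly its European counterpart. For Black--Scholes marginals and a strike at the forward price, the guaranteed premium is smaller than every power of the interest rate $r$ as $r\downarrow0$, while the Black--Scholes premium is at least a multiple of $r^2$.

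A recent preprint of Misirpashayev \cite{Misirpashayev} gives a constructive model-free lower bound for Bermudan options in which shadows also appear. We have seen only excerpts of it, and we claim no priority for any of our finite-date statements that it contains. We also note two limits of what is proved here. The minimising model is obtained by compactness, in contrast to the sub-hedge, which is explicit once a maximiser in \eqref{eq:intro} is known. In continuous time the sub-hedges approach $\uA$, but we do not show that one of them attains it.

Section~\ref{sec:prelim} collects facts about convex order and convex hulls, and Section~\ref{sec:shadow} recalls the shadow measure and formulates the problem. The sub-hedge is constructed in Section~\ref{sec:hedge}. In Section~\ref{sec:optimal} we prove that it is optimal (Theorem~\ref{thm:main}) and specialise to the put (Theorem~\ref{thm:put}). Section~\ref{sec:cts} treats continuous time (Theorems~\ref{thm:cts} and~\ref{thm:paths}), and Section~\ref{sec:premium} makes the comparison with local volatility (Theorem~\ref{thm:locvol}). Three technical proofs are placed in the appendix.

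\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and convex order}

Let $\sM$ be the set of finite Borel measures on $\R$ with finite first moment. For $\eta\in\sM$ we write $|\eta|=\eta(\R)$, $\eta(f)=\int f\,d\eta$ and
\[
P_\eta(k)=\int(k-x)^+\eta(dx),\qquad k\in\R .
\]
The function $P_\eta$ is convex, with $P_\eta'(k-)=\eta((-\infty,k))$ and $P''_\eta=\eta$. By the law of a random variable $X$ \emph{on} an event $B$ we mean the measure $\Prob(\{X\in\cdot\}\cap B)$.

We write $\eta\leq\chi$ if $\chi-\eta$ is a non-negative measure. For fixed $\chi\in\sM$ the set $\{\eta:\eta\leq\chi\}$ is weakly compact, and on it $\eta\mapsto\eta(f)$ is continuous for every continuous $f$ of linear growth.

We write $\eta\cx\chi$ if $\eta(f)\leq\chi(f)$ for all convex Lipschitz $f$. By the theorem of Strassen \cite{Strassen} this holds if and only if $\eta$ is carried to $\chi$ by a martingale kernel, that is, a probability kernel $x\mapsto\pi_x$ such that $\pi_x$ has mean $x$. In that case $P_\chi-P_\eta$ is non-negative and tends to zero at $\pm\infty$, and
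\begin{equation}\label{eq:gap}
\chi(f)-\eta(f)=\int(P_\chi-P_\eta)(k)\,f''(dk)\qquad\text{for convex Lipschitz }f .
\end{equation}
For a convex function, $f'$ denotes the right derivative.

\subsection{Convex hull}

For continuous $f:\R\to\R_+$ let $f^c$ be the largest convex function below $f$. It is affine on each component of the open set $\{f>f^c\}$; see \cite[Lemma 2.2]{HNconstruction}. For $p<q$ let $L^f_{p,q}$ be the affine function which agrees with $f$ at $p$ and $q$, and let $L^f_{p,p}\equiv f(p)$.

We will need to replace parts of a convex function by chords. Let $h$ be convex and Lipschitz, and let $O\neq\R$ be open. For a bounded component $J=(p,q)$ of $O$ put $\ell_J=L^h_{p,q}$. If $J=(p,\infty)$, let $\ell_J$ be the line through $(p,h(p))$ with slope $h'(+\infty)$, and proceed symmetrically if $J=(-\infty,q)$.

\begin{defn}\label{def:chord}
The function $h^O$ equals $\ell_J$ on each component $J$ of $O$, and equals $h$ off $O$.
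\end{defn}

Since $\ell_J\geq h$ on $J$ and $\ell_J\leq h$ off $J$, we have $h^O=h\vee\sup_J\ell_J$. Hence $h^O$ is convex, $h^O\geq h$, and the slopes of $h^O$ lie in $[h'(-\infty),h'(+\infty)]$. If $h$ is piecewise affine with finitely many kinks, then so is $h^O$, because only the components containing a kink are affected.

\section{The shadow measure and the pricing problem}\label{sec:shadow}

\subsection{The shadow measure}

In this subsection $\mu\cx\nu$ are probability measures in $\sM$. The first two parts of the next theorem are due to Beiglb\"ock and Juillet \cite[Lemma 4.6 and Theorem 4.8]{BJ}, and the third to Beiglb\"ock et al.\ \cite[Theorem 1]{BHN}.

\begin{thm}\label{thm:shadow}
Let $\gamma\leq\mu$.
\begin{enumerate}
\item[(i)] The set $\{\eta:\gamma\cx\eta\leq\nu\}$ has a least element $S^\nu(\gamma)$ for the order $\cx$.
\item[(ii)] If $\gamma\leq\tilde\gamma\leq\mu$, then $S^\nu(\gamma)\leq S^\nu(\tilde\gamma)$ and $\tilde\gamma-\gamma\cx S^\nu(\tilde\gamma)-S^\nu(\gamma)$.
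\item[(iii)] $P_{S^\nu(\gamma)}=P_\nu-(P_\nu-P_\gamma)^c$.
\end{enumerate}
\end{thm}

Note that $S^\nu(0)=0$ and $S^\nu(\mu)=\nu$. The following continuity property is close to the stability results of Juillet \cite{Juillet}. A short proof is given in Appendix~\ref{app:shadow}.

\begin{lem}\label{lem:cont}
If $\gamma^m\leq\mu$ and $\gamma^m\to\gamma$ weakly, then $S^\nu(\gamma^m)\to S^\nu(\gamma)$ weakly.
\end{lem}

The next lemma turns an integral against a shadow into a difference of integrals against $\gamma$ and $\nu$. It is the source of the sub-hedge.

\begin{lem}\label{lem:chord}
Let $\gamma\leq\mu$ with $|\gamma|<1$. Put $\sE=P_\nu-P_\gamma$ and $O=\{\sE>\sE^c\}$. Then $O\neq\R$, and for every convex Lipschitz $h$,
\[
S^\nu(\gamma)(h)=\gamma(h^O)-\nu(h^O-h).
\]
\end{lem}

\begin{proof}
Write $\lambda=S^\nu(\gamma)$. By Theorem~\ref{thm:shadow}(iii), $\sE^c=P_{\nu-\lambda}$. Since $\nu-\lambda\neq0$, the function $\sE^c$ is not affine, and so $O\neq\R$. Since $\sE^c$ is affine on each component of $O$, the measure $\nu-\lambda$ does not charge $O$. As $h^O-h$ vanishes off $O$, this gives $\lambda(h^O-h)=\nu(h^O-h)$.

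On the other hand, $P_\lambda-P_\gamma=\sE-\sE^c$ vanishes off $O$, and $(h^O)''$ does not charge $O$. By \eqref{eq:gap}, $\lambda(h^O)=\gamma(h^O)$. Subtracting the two identities gives the result.
\end{proof}

When $\gamma$ is a left-most part of $\mu$, the function $\sE$ is the one from which the left-curtain coupling is read off in \cite{HNconstruction}.

\subsection{Models and exercise schedules}

Until the end of Section~\ref{sec:optimal} we fix probability measures $\mu_1\cx\cdots\cx\mu_n$ in $\sM$ and convex Lipschitz payoffs $a_1,\ldots,a_n:\R\to\R_+$. All quantities are discounted.

A \emph{model} is a filtered probability space carrying a martingale $(M_i)_{1\leq i\leq n}$ with $M_i\sim\mu_i$. The price of the option in the model is $\sup_\tau\E[a_\tau(M_\tau)]$, where $\tau$ runs over the stopping times with values in $\{1,\ldots,n\}$. We denote by $\uA$ the infimum of this price over all models.

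\begin{defn}\label{def:schedule}
A \emph{schedule} is a sequence $\gamma=(\gamma_1,\ldots,\gamma_n)$ in $\sM$ such that $\gamma_n=0$ and $\gamma_i\leq\lambda_i$ for each $i$, where $\lambda_1=\mu_1$ and $\lambda_{i+1}=S^{\mu_{i+1}}(\gamma_i)$. Its value is
\[
W(\gamma)=\sum_{i=1}^n(\lambda_i-\gamma_i)(a_i).
\]
\end{defn}

Here $\lambda_i$ is the mass which arrives unexercised at date $i$, and $\lambda_i-\gamma_i$ is the mass exercised at that date. Since $a_n\geq0$, the convention $\gamma_n=0$ makes no difference in \eqref{eq:intro}.

\begin{lem}\label{lem:max}
There is a schedule which maximises $W$.
\end{lem}

\begin{proof}
Since $\gamma_i\leq\mu_i$, a maximising sequence has a subsequence along which each component converges weakly. By Lemma~\ref{lem:cont} the measures $\lambda_i$ converge too, and the limit is a schedule. The values converge because each $a_i$ is continuous and of linear growth.
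\end{proof}

\section{The construction of the sub-hedge}\label{sec:hedge}

We first describe a class of hedging strategies for the buyer of the option. We then show that every schedule gives rise to a strategy in this class which is worth at least as much.

\begin{defn}\label{def:hedge}
A \emph{sub-hedge} $\psi$ consists of a date $j\in\{1,\ldots,n\}$ and convex Lipschitz functions $\psi_{j+1},\ldots,\psi_n$ such that, with $\psi_{n+1}=0$ and
\[
h_i=a_i\vee\psi_{i+1}\qquad(j\leq i\leq n),
\]
we have $\psi_i\geq h_i$ for $j<i\leq n$. Its value and its exercise rule are
\[
H(\psi)=\mu_j(h_j)-\sum_{i=j+1}^n\mu_i(\psi_i-h_i),\qquad
\tau_\psi(x)=\min\{i\geq j:a_i(x_i)>\psi_{i+1}(x_i)\}\wedge n,
\]
where $x=(x_1,\ldots,x_n)\in\R^n$ and $\min\emptyset=\infty$.
\end{defn}

\begin{lem}\label{lem:pathwise}
Let $\psi$ be a sub-hedge, let $x\in\R^n$ and write $\tau=\tau_\psi(x)$. Then
\begin{equation}\label{eq:pathwise}
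a_\tau(x_\tau)=h_j(x_j)-\sum_{i=j+1}^n(\psi_i-h_i)(x_i)+\sum_{i=j+1}^{\tau}\psi_i'(x_{i-1})(x_i-x_{i-1})+R(x),
\end{equation}
where, with $B_i=\psi_i(x_i)-\psi_i(x_{i-1})-\psi_i'(x_{i-1})(x_i-x_{i-1})\geq0$,
\begin{equation}\label{eq:R}
R(x)=\sum_{i=j+1}^{\tau}B_i+\sum_{i=\tau+1}^n(\psi_i-h_i)(x_i)\geq0 .
\end{equation}
In every model, $\E[a_\tau(M_\tau)]=H(\psi)+\E[R(M)]$ for $\tau=\tau_\psi(M)$. In particular $\uA\geq H(\psi)$.
\end{lem}

\begin{proof}
If $j<i\leq\tau$, then the option is not exercised at date $i-1$, so $h_{i-1}(x_{i-1})=\psi_i(x_{i-1})$. Therefore
\begin{equation}\label{eq:onestep}
h_i(x_i)-h_{i-1}(x_{i-1})=\psi_i'(x_{i-1})(x_i-x_{i-1})+B_i-(\psi_i-h_i)(x_i).
\end{equation}
Also $h_\tau(x_\tau)=a_\tau(x_\tau)$. Summing over $i$ gives \eqref{eq:pathwise}. In a model, the second sum in \eqref{eq:pathwise} has mean zero, since $\psi_i'$ is bounded and $\{\tau\geq i\}$ is known at date $i-1$.
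\end{proof}

The first two terms on the right of \eqref{eq:pathwise} form a portfolio of European claims with price $H(\psi)$, and the third is the gain from trading in the asset until exercise. If the American option is offered for less than $H(\psi)$, then buying it and selling this position is an arbitrage on every path.

\begin{prop}\label{prop:construct}
Let $\gamma$ be a schedule and let $j$ be the first date with $\gamma_j\neq\lambda_j$. For $i=n,n-1,\ldots,j+1$ define
\begin{equation}\label{eq:construct}
\sE_i=P_{\mu_i}-P_{\gamma_{i-1}},\qquad O_i=\{\sE_i>\sE_i^c\},\qquad \psi_i=(a_i\vee\psi_{i+1})^{O_i}.
\end{equation}
Then $\psi$ is a sub-hedge and $H(\psi)\geq W(\gamma)$. Any common Lipschitz constant of the $a_i$ is also one for the $\psi_i$.
\end{prop}

\begin{proof}
If nothing is exercised before date $i$, then $\lambda_i=\mu_i$. As $\gamma_n=0$, it follows that $j$ exists, that $\lambda_j=\mu_j$, and that $|\gamma_i|<1$ for $i\geq j$. So Lemma~\ref{lem:chord} applies to $\gamma_{i-1}$ for each $i>j$, and \eqref{eq:construct} makes sense. The remarks after Definition~\ref{def:chord} show that $\psi$ is a sub-hedge and give the Lipschitz bound.

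For $j\leq i\leq n$ we have
\[
(\lambda_i-\gamma_i)(a_i)+\gamma_i(\psi_{i+1})\leq\lambda_i(h_i).
\]
The right-hand side is $\mu_j(h_j)$ if $i=j$. If $i>j$ it equals $\gamma_{i-1}(\psi_i)-\mu_i(\psi_i-h_i)$, by Lemma~\ref{lem:chord}. On summing over $i$ the terms $\gamma_i(\psi_{i+1})$ cancel, leaving $W(\gamma)\leq H(\psi)$.
\end{proof}

\section{The sub-hedge is optimal}\label{sec:optimal}

\subsection{General convex payoffs}

So far we know that $\uA\geq\max W$. We now look for a model in which no stopping time earns more than $\max W$.

Let $X=(X_1,\ldots,X_n)$ be the canonical process on $\R^n$, and let $\sP$ be the set of laws under which $X$ is a martingale with marginals $\mu_i$. This set is non-empty, convex and weakly compact; see \cite{BHP}. A \emph{stopping rule} is a map $\tau:\R^n\to\{1,\ldots,n\}$ such that $\{\tau>i\}\in\sigma(X_1,\ldots,X_i)$ for each $i$. For $\Prob\in\sP$ write $A(\Prob)$ for the supremum of $\E^\Prob[a_\tau(X_\tau)]$ over stopping rules.

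The key observation is that one model can respond to a whole ordered family of rules.

\begin{lem}\label{lem:nested}
Let $\tau^1\leq\cdots\leq\tau^N$ be stopping rules. There is $\Prob\in\sP$ such that, for every $l$, the laws $\gamma^l_i$ of $X_i$ on $\{\tau^l>i\}$ form a schedule, in which $\lambda_i^l$ is the law of $X_i$ on $\{\tau^l\geq i\}$. In particular
\[
\E^\Prob[a_{\tau^l}(X_{\tau^l})]=W(\gamma^l),\qquad l=1,\ldots,N .
\]
\end{lem}

\begin{proof}
We build $\Prob$ one date at a time, starting from $X_1\sim\mu_1$. Suppose that $(X_1,\ldots,X_i)$ has been constructed as a martingale with the required marginals, where $i<n$. The sets $C_l=\{\tau^l>i\}$ may be regarded as Borel subsets of $\R^i$, and they increase with $l$. Put $C_0=\emptyset$ and $C_{N+1}=\R^i$, and let $\gamma_i^l$ be the law of $X_i$ on $C_l$. Then
\[
0=\gamma_i^0\leq\gamma_i^1\leq\cdots\leq\gamma_i^{N+1}=\mu_i .
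\]
By Theorem~\ref{thm:shadow}(ii) and Strassen's theorem, for $1\leq l\leq N+1$ there is a martingale kernel $\pi^l$ which carries $\gamma_i^l-\gamma_i^{l-1}$ to $S^{\mu_{i+1}}(\gamma_i^l)-S^{\mu_{i+1}}(\gamma_i^{l-1})$. On $C_l\setminus C_{l-1}$, draw $X_{i+1}$ from $\pi^l_{X_i}$.

The martingale property is preserved. The law of $X_{i+1}$ on $C_l=\{\tau^l\geq i+1\}$ is a telescoping sum, equal to $S^{\mu_{i+1}}(\gamma_i^l)$. Taking $l=N+1$ shows that $X_{i+1}\sim\mu_{i+1}$.
\end{proof}

Let $\sQ$ be the convex set of sequences $Q=(Q_0,\ldots,Q_n)$ with
\[
1=Q_0\geq Q_1\geq\cdots\geq Q_n=0,
\]
where $Q_i$ is a \emph{continuous} function of $(X_1,\ldots,X_i)$. We think of $Q_i$ as the fraction of the option still held after date $i$, and define
\[
F(\Prob,Q)=\E^\Prob\Big[\sum_{i=1}^n(Q_{i-1}-Q_i)\,a_i(X_i)\Big].
\]
For $\theta\in(0,1]$ the stopping rule $\tau_\theta=\min\{i:Q_i<\theta\}$ satisfies $\{\tau_\theta>i\}=\{Q_i\geq\theta\}$. These rules decrease as $\theta$ increases, and
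\begin{equation}\label{eq:layers}
F(\Prob,Q)=\int_0^1\E^\Prob[a_{\tau_\theta}(X_{\tau_\theta})]\,d\theta .
\end{equation}

\begin{prop}\label{prop:model}
There is $\Prob^*\in\sP$ with $A(\Prob^*)\leq\max_\gamma W(\gamma)$.
\end{prop}

\begin{proof}
First we check that $A(\Prob)=\sup_QF(\Prob,Q)$ for each $\Prob\in\sP$. The inequality $\geq$ follows from \eqref{eq:layers}. Conversely, given a stopping rule $\tau$, approximate each $I_{\{\tau>i\}}$, $1\leq i<n$, almost surely by continuous $[0,1]$-valued functions $q_i$ of $(X_1,\ldots,X_i)$, and put $Q_i=q_1\wedge\cdots\wedge q_i$. By dominated convergence, $F(\Prob,Q)$ tends to $\E^\Prob[a_\tau(X_\tau)]$.

The function $F$ is affine in each argument. It is continuous in $Q$ for the uniform norm. It is weakly continuous in $\Prob$, since the integrand is continuous and of linear growth and the marginals are fixed. As $\sP$ is compact, the minimax theorem of Sion \cite{Sion} gives $\Prob^*\in\sP$ with
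\begin{equation}\label{eq:minimax}
A(\Prob^*)=\min_{\Prob\in\sP}\sup_{Q\in\sQ}F(\Prob,Q)=\sup_{Q\in\sQ}\min_{\Prob\in\sP}F(\Prob,Q).
\end{equation}

Now fix $Q\in\sQ$ and $N\geq1$. We have $N^{-1}\sum_{l=1}^NI_{\{\tau_{l/N}>i\}}=\lfloor NQ_i\rfloor/N$, which is within $1/N$ of $Q_i$. Hence, for every $\Prob\in\sP$,
\[
F(\Prob,Q)\leq\frac1N\sum_{l=1}^N\E^\Prob[a_{\tau_{l/N}}(X_{\tau_{l/N}})]+\frac2N\sum_{i=1}^n\mu_i(a_i).
\]
The rules $\tau_{l/N}$ are totally ordered. For the law $\Prob$ given by Lemma~\ref{lem:nested}, each expectation on the right is the value of a schedule. Letting $N\to\infty$ we obtain $\min_\Prob F(\Prob,Q)\leq\max W$, and the result follows from \eqref{eq:minimax}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mu_1\cx\cdots\cx\mu_n$ be probability measures in $\sM$, and let $a_1,\ldots,a_n$ be non-negative, convex and Lipschitz. Then
\[
\uA=\max_{\gamma}W(\gamma)=\max_{\psi}H(\psi),
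\]
where $\gamma$ runs over schedules and $\psi$ over sub-hedges. The lowest price is attained by a martingale in its natural filtration.

If $\gamma$ is an optimal schedule, then the sub-hedge $\psi$ defined by \eqref{eq:construct} is optimal. The rule $\tau_\psi$ earns at least $\uA$ in every model, and it is an optimal stopping time in every model which attains $\uA$.
\end{thm}

\begin{proof}
Let $\gamma$ be the schedule of Lemma~\ref{lem:max}, or any other optimal schedule, and let $\psi$ be given by \eqref{eq:construct}. By Proposition~\ref{prop:model}, Proposition~\ref{prop:construct} and Lemma~\ref{lem:pathwise},
\[
\uA\leq A(\Prob^*)\leq W(\gamma)\leq H(\psi)\leq\uA .
\]
So there is equality throughout. The remaining statements follow from Lemma~\ref{lem:pathwise}.
\end{proof}

\begin{rem}
In particular the infimum over models and the supremum over non-randomised stopping rules can be exchanged, in contrast to the general situation studied in \cite{BHZ}. The holder gains no extra protection from randomising, from exercising in fractions, or from remembering the past. This is so even if the marginals have atoms.
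\end{rem}

\subsection{The put}

Let $a_i(x)=(K_i-x)^+$, where $K_1\geq\cdots\geq K_n$ are the discounted strikes. For a convex function $p$ and $\xi\in\R$ put
\[
T_\xi p(k)=p(k\wedge\xi)+p'(\xi-)(k-\xi)^+,
\]
and put $T_{-\infty}p=0$. Thus $T_\xi p$ follows $p$ up to $\xi$ and then continues along the tangent. If $p=P_\lambda$, then $T_\xi p$ is the potential of the restriction of $\lambda$ to $(-\infty,\xi)$.

\begin{thm}\label{thm:put}
Given $\xi_i\in[-\infty,K_i]$ for $1\leq i<n$, define $p_1=P_{\mu_1}$ and
\[
p_{i+1}=P_{\mu_{i+1}}-\big(P_{\mu_{i+1}}-p_i+T_{\xi_i}p_i\big)^c .
\]
Then the lowest price of the put is
\begin{equation}\label{eq:put}
\uA=\max_{\xi_1,\ldots,\xi_{n-1}}\Big\{\sum_{i=1}^{n-1}T_{\xi_i}p_i(K_i)+p_n(K_n)\Big\}.
\end{equation}
There is an optimal sub-hedge which uses finitely many strikes and whose exercise rule is of the form $\min\{i:x_i<\xi_i\}\wedge n$.
\end{thm}

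\begin{proof}
Given the thresholds, define a schedule by letting $\gamma_i$ be the restriction of $\lambda_i$ to $[\xi_i,\infty)$ for $i<n$. By Theorem~\ref{thm:shadow}(iii) and induction, $p_i=P_{\lambda_i}$. The value of this schedule is the expression in braces, which is therefore at most $\uA$.

Conversely, let $\psi$ be the optimal sub-hedge of Theorem~\ref{thm:main}. By backward induction in \eqref{eq:construct}, each $\psi_i$ is non-negative and piecewise affine with finitely many kinks, and has slopes in $[-1,0]$. So $x\mapsto x+\psi_{i+1}(x)$ is non-decreasing, and for $j\leq i<n$,
\[
\{a_i>\psi_{i+1}\}=\{x:x+\psi_{i+1}(x)<K_i\}=(-\infty,\xi_i)
\]
for some $\xi_i\in[-\infty,K_i]$. Put $\xi_i=-\infty$ for $i<j$. Then $\tau_\psi$ has the stated form. Apply Lemma~\ref{lem:nested} to the single rule $\tau_\psi$. In the resulting model its expected payoff is the expression in braces for these thresholds, and by Lemma~\ref{lem:pathwise} this is at least $H(\psi)=\uA$.
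\end{proof}

\section{Continuous time}\label{sec:cts}

We now suppose that a probability measure $\mu_t\in\sM$ is given for each $t\in[0,T]$, and that $t\mapsto\mu_t$ is increasing in convex order and weakly right-continuous. The payoff $a:[0,T]\times\R\to\R_+$ is continuous, and $a(t,\cdot)$ is convex and Lipschitz with a constant independent of $t$.

A model is now a probability space with a right-continuous filtration and a c\`adl\`ag martingale $M$ such that $M_t\sim\mu_t$ for all $t$. The price in the model is $\sup_\tau\E[a(\tau,M_\tau)]$, over stopping times with values in $[0,T]$, and $\uA$ is the infimum over models.

For a finite set $\Pi\subset[0,T]$ containing $T$, let $\uA_\Pi$ be the lowest price for the marginals $(\mu_t)_{t\in\Pi}$ and the payoffs $(a(t,\cdot))_{t\in\Pi}$. It is given by Theorem~\ref{thm:main}, and for the put by \eqref{eq:put}. Restricting a model to fewer dates lowers the price, so $\uA_\Pi$ increases with $\Pi$ and $\uA_\Pi\leq\uA$.

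\subsection{The lowest price}

\begin{thm}\label{thm:cts}
Let $(\Pi_m)$ be an increasing sequence of finite sets containing $T$, whose union is dense in $[0,T]$. Then
\[
\uA=\lim_{m\to\infty}\uA_{\Pi_m}=\sup_\Pi\uA_\Pi,
\]
and $\uA$ is attained by a model. In particular $\uA$ is the supremum of the values of the sub-hedges of Definition~\ref{def:hedge} over all finite sets of dates.
\end{thm}

\begin{proof}
Let $A^*=\lim_m\uA_{\Pi_m}$ and $\sD=\bigcup_m\Pi_m$. It is enough to find a model whose price is at most $A^*$.

Let $\Prob^m$ be the minimising law for the dates $\Pi_m$. We regard it as a law on $\R^\sD$ by setting the other coordinates equal to zero. For each $t\in\sD$ the coordinate $X_t$ has law $\mu_t$ for all large $m$. Hence a subsequence converges weakly to a law $\Prob$ under which $X_t\sim\mu_t$. By uniform integrability, $(X_t)_{t\in\sD}$ is a $\Prob$-martingale for the filtration $\sG_t=\sigma(X_s:s\in\sD,\,s\leq t)$.

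We claim that
\begin{equation}\label{eq:finitevalued}
\E^\Prob[a(\tau,X_\tau)]\leq A^*
\end{equation}
for every $(\sG_t)$-stopping time $\tau$ with values in some $\Pi_l$. For $t\in\Pi_l\setminus\{T\}$, approximate $I_{\{\tau>t\}}$ almost surely by continuous $[0,1]$-valued functions of finitely many coordinates $X_s$, $s\leq t$, and take running minima as in Proposition~\ref{prop:model}. Each approximation, held constant between the dates of $\Pi_l$, is a fractional strategy $Q$ for the dates $\Pi_m$ once $m$ is large. By \eqref{eq:layers}, $F(\Prob^m,Q)\leq\uA_{\Pi_m}$. Letting $m\to\infty$ along the subsequence gives $F(\Prob,Q)\leq A^*$, and \eqref{eq:finitevalued} follows by dominated convergence.

For $t<T$ define $M_t=\lim_{s\downarrow t,\,s\in\sD}X_s$ and $\sF_t=\bigcap_{s>t}\sG_s$, augmented by null sets. Put $M_T=X_T$ and let $\sF_T$ be the completion of $\sG_T$. Then $M$ is a c\`adl\`ag $(\sF_t)$-martingale, and $M_t\sim\mu_t$ by the right-continuity of the marginals.

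Given an $(\sF_t)$-stopping time $\tau$, let $\tau_l=\min\{s\in\Pi_l:s>\tau\}\wedge T$. For $s\in\Pi_l\setminus\{T\}$ the event $\{\tau_l\leq s\}=\{\tau<s\}$ belongs to $\sG_s$ up to a null set, so \eqref{eq:finitevalued} applies to $\tau_l$. As $l\to\infty$ we have $(\tau_l,X_{\tau_l})\to(\tau,M_\tau)$ almost surely. By Fatou's lemma, $\E[a(\tau,M_\tau)]\leq A^*$.
\end{proof}

\subsection{Continuous paths}

The model of Theorem~\ref{thm:cts} may jump. We now show that, for regular marginals, excluding jumps does not raise the bound. We use the following result of Lowther, which combines \cite[Theorem 1.3]{Lowther08} and \cite[Lemma 1.4]{Lowther09}.

\begin{thm}[Lowther]\label{thm:lowther}
A weakly continuous family of probability measures in $\sM$, which increases in convex order and whose supports are intervals, is the family of marginals of a continuous martingale.
\end{thm}

This theorem controls only the marginals, whereas the price of an American option depends on conditional expectations. The next lemma, proved in Appendix~\ref{app:paths}, recovers these approximately.

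\begin{lem}\label{lem:bridge}
Suppose that $t\mapsto\mu_t$ is weakly continuous and that the support of each $\mu_t$ is an interval. Take a model, times $s<t$, and non-negative integrable random variables $U,U'$ with $\E[U'|\sF_s]=U$. For each $\epsilon>0$ there are random variables $V,V'$ and a continuous process $(N_r)_{s\leq r\leq t}$, on some probability space, such that
\begin{enumerate}
\item[(i)] $N$ is a martingale for the filtration $\sigma(V,N_u:u\leq r)$, and $N_r\sim\mu_r$ for each $r$;
\item[(ii)] $(N_s,V)$ has the law of $(M_s,U)$, and $(N_t,V')$ has the law of $(M_t,U')$;
\item[(iii)] $\E\big|\E[V'|N_s,V]-V\big|\leq\epsilon$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:paths}
Suppose that $t\mapsto\mu_t$ is weakly continuous and that the support of each $\mu_t$ is an interval. Then $\uA$ is also the infimum of the price over models in which $M$ has continuous paths.
\end{thm}

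\begin{proof}
Take a model which attains $\uA$, a partition $0=t_0<\cdots<t_n=T$ of mesh $\delta$, and $\epsilon>0$. Let $(U_i)$ be the martingale part in the Doob decomposition of the Snell envelope of $(a(t_i,M_{t_i}))_i$. Then $U_i\geq a(t_i,M_{t_i})$ and $\E[U_0]\leq\uA$.

Apply Lemma~\ref{lem:bridge} on each $[t_i,t_{i+1}]$, with $(U,U')=(U_i,U_{i+1})$ and tolerance $\epsilon/n$. By (ii) the pieces can be joined, each being drawn from its conditional law given the initial pair. This yields a continuous process $N$ with marginals $\mu_t$ and variables $V_i\geq a(t_i,N_{t_i})$. The process $N$ is a martingale for $\sG_t=\sigma(N_u:u\leq t;\ V_i:t_i\leq t)$, and hence for $(\sG_{t+})$. Moreover,
\[
\sum_{i=0}^{n-1}\E\big|\E[V_{i+1}|\sG_{t_i}]-V_i\big|\leq\epsilon .
\]

Let $\tau$ be a $(\sG_{t+})$-stopping time, and let $t_\iota=\min\{t_i:t_i>\tau\}\wedge T$. Then $\iota$ is a stopping time for $(\sG_{t_i})_i$, so that $\E[V_\iota]\leq\E[V_0]+\epsilon\leq\uA+\epsilon$. Put $\omega_\delta(x)=\sup_{|s-t|\leq\delta}|a(s,x)-a(t,x)|$. Since $t_\iota$ is known at time $\tau$, Jensen's inequality gives
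\[
\E[a(\tau,N_\tau)]\leq\E[a(t_\iota,N_{t_\iota})]+\E[\omega_\delta(N_\tau)]\leq\uA+\epsilon+\E[\omega_\delta(N_\tau)].
\]
The functions $\omega_\delta$ have a common linear bound and tend to zero locally uniformly. The law of $N_\tau$ lies below $\mu_T$ in convex order, and such laws are uniformly integrable. So the last term tends to zero with $\delta$, uniformly in $N$ and $\tau$.
\end{proof}

\section{The early exercise premium}\label{sec:premium}

We keep the setting of Section~\ref{sec:cts}. The early exercise premium in a model is the amount by which the price exceeds the European price $\mu_T(a(T,\cdot))$.

\subsection{Comparison with local volatility}

Call a model \emph{regular} if $M$ takes values in an open interval $I$ and is Markov for the filtration of the model, with a transition density which is continuous and strictly positive on $\{0\leq s<t\leq T\}\times I\times I$. The Bachelier and Black--Scholes models are regular, as are local volatility models with smooth, bounded and uniformly positive coefficients.

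\begin{thm}\label{thm:locvol}
Suppose that $a(t,x)$ is non-increasing in $t$. In a regular model let $A(t)$ be the price of the option when exercise is restricted to $[0,t]$. Suppose that $A(T)>\mu_T(a(T,\cdot))$ and that $A(T)>A(t)$ for all $t<T$. Then $A(T)>\uA$.
\end{thm}

\begin{proof}
Suppose that $A(T)=\uA$. Take $\Pi_m$ as in Theorem~\ref{thm:cts}, and let $\psi^m$ be the optimal sub-hedge of Theorem~\ref{thm:main} for these dates. Let $\tau^m\in\Pi_m$ be the time at which it exercises in the regular model, and let $R^m$ be the remainder \eqref{eq:R}. Since $H(\psi^m)\to A(T)$, Lemma~\ref{lem:pathwise} shows that
\begin{equation}\label{eq:slack}
\E[a(\tau^m,M_{\tau^m})]\to A(T)\qquad\text{and}\qquad\E[R^m]\to0 .
\end{equation}

By Jensen's inequality, $\E[a(\tau^m,M_{\tau^m})]\leq\E[a(\tau^m,M_T)]$. If $\tau^m\to T$ in probability, it follows that $A(T)\leq\mu_T(a(T,\cdot))$, contrary to hypothesis. So, along a subsequence, $\Prob(\tau^m\leq s)\geq\eta$ for some $s<T$ and $\eta>0$.

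Fix $t\in(s,T)\cap\bigcup_m\Pi_m$. For large $m$ write $\Pi_m=\{t_1<\cdots<t_n\}$ and $t=t_k$. Then $k>j$, where $j$ is the first date of the sub-hedge. We suppress the index $m$ on $\psi_i$ and $h_i$.

Choose a compact set $C_0\subset I$ with $\Prob(M_s\notin C_0)\leq\eta/2$, and let $C\subset I$ be any compact interval. By regularity there is $c>0$ such that, for all $m$ and all $r\in[t,T]$, the law of $M_r$ on $\{\tau^m\leq s\}$ has density at least $c$ on $C$. The second sum in \eqref{eq:R} now gives
\[
c\sum_{i\geq k}\int_C(\psi_i-h_i)(x)\,dx\leq\E[R^m]\to0 .
\]
Since $a$ is non-increasing in time, $h_i-a(t_i,\cdot)\leq\psi_{i+1}-a(t_{i+1},\cdot)$ for $k\leq i<n$, while $h_n=a(T,\cdot)$. By backward induction,
\[
0\leq\psi_k-a(t,\cdot)\leq\sum_{i\geq k}(\psi_i-h_i).
\]
Thus $\psi_k\to a(t,\cdot)$ in $L^1(C)$ for every $C$. These functions have a common Lipschitz constant, so the convergence is locally uniform on $I$ and holds in $L^1(\mu_t)$.

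Finally, on $\{\tau^m\geq t\}$, sum \eqref{eq:onestep} from $i=k+1$ up to the exercise date and take expectations. Using $h_k\leq\psi_k$ and the first sum in \eqref{eq:R}, we find
\[
\E[a(\tau^m,M_{\tau^m});\tau^m\geq t]\leq\E[\psi_k(M_t);\tau^m\geq t]+\E[R^m]=\E[a(t,M_t);\tau^m\geq t]+o(1).
\]
So stopping at $\tau^m\wedge t$ in place of $\tau^m$ loses at most $o(1)$. By \eqref{eq:slack}, $A(t)\geq A(T)$, which is a contradiction.
\end{proof}

The hypotheses of Theorem~\ref{thm:locvol} say that early exercise has some value, and that the option is worth more than each of its shorter-dated versions. When they hold and Theorem~\ref{thm:paths} applies, some other \emph{continuous} martingale with the same marginals gives a strictly lower price.

\subsection{Brownian and Black--Scholes marginals}

For the put, Theorem~\ref{thm:main} leads to a simple estimate of the guaranteed premium. It compares the interest earned on the exercised mass with the chords of the time derivative of the European prices. The proof is in Appendix~\ref{app:premium}.

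\begin{prop}\label{prop:premium}
Let $a(t,x)=(K(t)-x)^+$, where $K$ is non-increasing and continuously differentiable. Suppose that $t\mapsto\mu_t$ is continuous in total variation on $(0,T]$, and that $P_{\mu_t}(k)=P_{\mu_0}(k)+\int_0^tD(s,k)\,ds$ for all $t$ and $k$. Let $g$ be an integrable function such that
\begin{equation}\label{eq:criterion}
|K'(t)|\,\mu_t\big(\R\setminus(p,q)\big)-L^{D(t,\cdot)}_{p,q}(K(T))\leq g(t)\qquad\text{for all }t\in(0,T]\text{ and }p\leq K(T)\leq q .
\end{equation}
Then $0\leq\uA-P_{\mu_T}(K(T))\leq\int_0^Tg(t)\,dt$.
\end{prop}

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Recall that $\varphi/\bar\Phi$ is increasing and $\varphi/\Phi$ is decreasing.

\begin{cor}\label{cor:BM}
Let $\mu_t=N(0,t)$ and $K(t)=\kappa(T-t)$ with $0<\kappa\leq(8\pi T)^{-1/2}$. Then $\uA$ equals the European price $\sqrt{T/2\pi}$. Thus there is a martingale with Brownian marginals under which the right to exercise early is worthless.
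\end{cor}

\begin{proof}
Here $D(t,k)=\varphi(k/\sqrt t)/(2\sqrt t)$. Let $p=-y\sqrt t$ and $q=z\sqrt t$ with $y,z\geq0$. We have $\varphi\geq2\varphi(0)\bar\Phi$ on $\R_+$, and $(z-y)(\bar\Phi(y)-\bar\Phi(z))\geq0$. Hence, if $y+z>0$,
\[
L^{D(t,\cdot)}_{p,q}(0)=\frac{z\varphi(y)+y\varphi(z)}{2\sqrt t\,(y+z)}
\geq\frac{\varphi(0)}{2\sqrt t}\big(\bar\Phi(y)+\bar\Phi(z)\big)\geq\kappa\,\mu_t\big(\R\setminus(p,q)\big).
\]
The inequality between the outer terms also holds if $y=z=0$. So \eqref{eq:criterion} holds with $g=0$, and the bound is attained by Theorem~\ref{thm:cts}.
\end{proof}

Under Brownian motion itself the premium is strictly positive: at time $T/2$, exercise beats waiting until $T$ whenever $M_{T/2}$ is sufficiently negative. The restriction on $\kappa$ is of the right order, since for $\kappa>(2\pi T)^{-1/2}$ immediate exercise already earns more than the European price.

\begin{cor}\label{cor:BS}
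Fix $\sigma,T>0$. Let $\mu_t$ be the law of $\exp(\sigma B_t-\sigma^2t/2)$, where $B$ is a Brownian motion, and let $K(t)=e^{r(T-t)}$. As $r\downarrow0$,
\[
\uA-P_{\mu_T}(1)=O(r^N)\qquad\text{for every }N .
\]
In the Black--Scholes model the premium is at least $r^2T^2/16$ whenever $rT\leq2$.
\end{cor}

\begin{proof}
For $y>0$ put $d_t(y)=(\log y+\sigma^2t/2)/(\sigma\sqrt t)$ and $G_t(y)=\Phi(d_t(y))=\mu_t((0,y])$. Then $D(t,y)=\sigma y\varphi(d_t(y))/(2\sqrt t)$, and $D(t,k)=0$ for $k\leq0$. Direct calculation gives $D(t,1/y)=D(t,y)/y$ and $\mu_t([1/y,\infty))\leq G_t(y)$. For $y\leq1$ we have $d_t(y)\leq\sigma\sqrt T/2$. So there is $c=c(\sigma,T)>0$ such that
\[
D(t,y)\geq c\,y\,G_t(y),\qquad D(t,1/y)\geq c\,G_t(y),\qquad 0<y\leq1,\ 0<t\leq T .
\]

Given $p\leq1\leq q$, let $y=p\vee(1/q)$, so that $\mu_t(\R\setminus(p,q))\leq2G_t(y)$. If $y=p$, the chord evaluated at $1$ gives weight at least $1/(1+y)\geq1/2$ to $D(t,p)$. If $y=1/q$, it gives weight at least $1/(1+q)\geq y/2$ to $D(t,q)$. In both cases $L^{D(t,\cdot)}_{p,q}(1)\geq cyG_t(y)/2$.

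Put $\kappa=re^{rT}\geq|K'|$ and suppose that $4\kappa/c\leq1$. The left-hand side of \eqref{eq:criterion} is at most $(2\kappa-cy/2)G_t(y)$, which is positive only if $y<4\kappa/c$. As $G_t(y)$ increases in $t$ for $y\leq1$, we may take $g=2\kappa\,G_T(4\kappa/c)$. This is $O(r^N)$ for every $N$.

In the Black--Scholes model choose $y\leq1$ with $G_{T/2}(y)=rT/4$. Exercise at $T/2$ if $M_{T/2}<y$, and otherwise at $T$. Given $M_{T/2}=x<y$, the gain over waiting is
\[
K(T/2)-1-\E[(M_T-1)^+|M_{T/2}=x]\geq\frac{rT}{2}-x\,G_{T/2}(x)\geq\frac{rT}4 .
\]
This event has probability $rT/4$.
\end{proof}

\appendix
\section{Proofs}

\subsection{The shadow measure}\label{app:shadow}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
The measures $S^\nu(\gamma^m)$ are dominated by $\nu$, so we may assume that they converge weakly to some $\eta$. Then $\gamma\cx\eta\leq\nu$, and hence $P_\eta\geq P_{S^\nu(\gamma)}$. Put $\sE=P_\nu-P_\gamma$ and $\sE_m=P_\nu-P_{\gamma^m}$; these functions are non-negative. By Theorem~\ref{thm:shadow}(iii), the reverse inequality will follow if $\liminf_m\sE_m^c\geq\ell$ for every affine function $\ell\leq\sE$.

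Let $\theta$ be the slope of $\ell$. Since $\sE(-\infty)=0$ we have $\theta\geq0$, and if $\theta=0$ then $\ell\leq0\leq\sE_m^c$. So suppose that $\theta>0$, and choose $b\geq0$ with $\ell(-b)\leq0$. The functions $x\mapsto(k-x)^+/(1+k^+)$ are $1$-Lipschitz and bounded by $1+|x|$. As $\gamma^m\leq\mu$, it follows that
\[
\epsilon_m:=\sup_k\frac{|\sE_m(k)-\sE(k)|}{1+k^+}\to0 .
\]
Put $\ell_m(k)=\ell(k)-\epsilon_m(1+b+k)$. For $k\geq-b$ we have $\ell_m(k)\leq\sE(k)-\epsilon_m(1+k^+)\leq\sE_m(k)$. For $k<-b$, once $\epsilon_m\leq\theta$, we have $\ell_m(k)\leq\ell_m(-b)\leq0\leq\sE_m(k)$. Hence $\sE_m^c\geq\ell_m$ for large $m$, and $\ell_m\to\ell$ pointwise.
\end{proof}

\subsection{Continuous paths}\label{app:paths}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Let $\mathcal B$ be the set of laws of triples $(V,N,V')$ on $\R\times C([s,t])\times\R$ which satisfy (i) and (ii). It is convex, and the construction below shows that it is non-empty. Let $\zeta$ be the law of $(M_s,U)$. The functions
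\[
(x,u)\mapsto\E[V'|N_s=x,V=u]-u,
\]
for laws in $\mathcal B$, form a convex subset of $L^1(\zeta)$. We must show that $0$ lies in its closure. If not, then by the Hahn--Banach theorem there is a bounded Borel function $w$ such that
\begin{equation}\label{eq:separate}
\E[w(N_s,V)(V'-V)]\geq1\qquad\text{for every law in }\mathcal B .
\end{equation}
Since $\E|V'-V|\leq2\E[U]$ throughout $\mathcal B$, after a uniform approximation and a rescaling we may assume that $w$ takes finitely many values $w_1,\ldots,w_k$.

Fix $\delta\in(0,1)$. Using independent randomisation, which we include in $\sF_s$, add to the given model a label $Y\in\{1,\ldots,k\}$. With probability $1-\delta$ it is the index for which $w_Y=w(M_s,U)$, and with probability $\delta$ it is uniformly distributed. Let $\mu_r^l$ be the conditional law of $M_r$ given $Y=l$, for $s\leq r\leq t$.

Each family $(\mu^l_r)_r$ increases in convex order. Also $\mu_r^l$ is equivalent to $\mu_r$, so its support is an interval. Finally, each family is weakly continuous. Indeed $M_{r-}=\E[M_r|\sF_{r-}]$ has the same law as $M_r$, by the continuity of the marginals, and this forces $M_{r-}=M_r$ almost surely. By Theorem~\ref{thm:lowther} there is, for each $l$, a continuous martingale with marginals $(\mu^l_r)_r$.

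Now draw $(N_s,V,Y)$ from the law of $(M_s,U,Y)$. Given these, draw the path $N$ from the law of the $Y$th continuous martingale conditioned to start at $N_s$. Then draw $V'$ from the conditional law of $U'$ given $(Y,M_t)$, evaluated at $(Y,N_t)$. The law of $(V,N,V')$ belongs to $\mathcal B$, and $(Y,N_t,V')$ has the law of $(Y,M_t,U')$. Therefore
\[
\E[w_Y(V'-V)]=\E[w_YU']-\E[w_YU]=0 .
\]
But $w(N_s,V)=w_Y$ outside an event of probability at most $\delta$, and $V$ and $V'$ have fixed integrable laws. So the left-hand side of \eqref{eq:separate} tends to zero with $\delta$, which is a contradiction.
\end{proof}

\subsection{The early exercise premium}\label{app:premium}

\begin{proof}[Proof of Proposition~\ref{prop:premium}]
The lower bound holds because the holder may wait until $T$. For the upper bound take dates $0=t_1<\cdots<t_n=T$. Write $\mu_i=\mu_{t_i}$, $K_i=K(t_i)$ and $D_i=P_{\mu_{i+1}}-P_{\mu_i}$. Given a schedule $\gamma$, put
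\[
\alpha_i=\lambda_i-\gamma_i,\qquad\rho_i=\mu_i-\lambda_i,\qquad\beta_i=\mu_i-\gamma_i=\rho_i+\alpha_i .
\]
Then $\rho_1=0$ and $|\rho_{i+1}|=|\beta_i|=\sum_{l\leq i}|\alpha_l|$. We have
\[
W(\gamma)-P_{\mu_n}(K_n)=\sum_{i<n}P_{\alpha_i}(K_i)-P_{\rho_n}(K_n),\qquad
P_{\rho_n}=\sum_{i<n}\big(P_{\alpha_i}+P_{\rho_{i+1}}-P_{\beta_i}\big).
\]
Using $P_{\alpha_i}(K_i)-P_{\alpha_i}(K_n)\leq(K_i-K_n)|\alpha_i|$ and summing by parts, we obtain
\begin{equation}\label{eq:premiumsum}
W(\gamma)-P_{\mu_n}(K_n)\leq\sum_{i<n}\Big\{(K_i-K_{i+1})|\rho_{i+1}|-\big(P_{\rho_{i+1}}-P_{\beta_i}\big)(K_n)\Big\}.
\end{equation}

We claim that the $i$th term is at most
\begin{equation}\label{eq:term}
\sup_{p\leq K_n\leq q}\Big\{(K_i-K_{i+1})\,\mu_{i+1}\big(\R\setminus(p,q)\big)-L^{D_i}_{p,q}(K_n)\Big\}.
\end{equation}
By Theorem~\ref{thm:shadow}(iii), $P_{\rho_{i+1}}=\sE^c$, where $\sE=P_{\beta_i}+D_i$. If $\sE^c(K_n)=\sE(K_n)$, the claim follows on taking $p=q=K_n$.

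Otherwise let $J$ be the component of $\{\sE>\sE^c\}$ which contains $K_n$, and let $p<K_n<q$ be points of $J$. The measure $\rho_{i+1}\leq\mu_{i+1}$ does not charge $J$, so $|\rho_{i+1}|\leq\mu_{i+1}(\R\setminus(p,q))$. Since $\sE^c$ is affine on $J$ and $P_{\beta_i}$ is convex,
\[
P_{\rho_{i+1}}(K_n)=L^{\sE^c}_{p,q}(K_n)\geq P_{\beta_i}(K_n)+L^{D_i}_{p,q}(K_n)-L^{\sE-\sE^c}_{p,q}(K_n).
\]
The function $\sE-\sE^c=P_{\lambda_{i+1}}-P_{\gamma_i}$ tends to zero at both ends of $J$, whether these are finite or infinite. Letting $p$ and $q$ tend to the ends of $J$ proves the claim.

Now $K_i-K_{i+1}=\int_{t_i}^{t_{i+1}}|K'(t)|\,dt$ and $D_i=\int_{t_i}^{t_{i+1}}D(t,\cdot)\,dt$. By \eqref{eq:criterion}, the quantity \eqref{eq:term} is at most
\[
\int_{t_i}^{t_{i+1}}\big(g(t)+|K'(t)|\,\|\mu_{t_{i+1}}-\mu_t\|_{TV}\big)\,dt .
\]
Insert this in \eqref{eq:premiumsum} and maximise over schedules, using Theorem~\ref{thm:main}. Along an increasing sequence of partitions whose mesh tends to zero, the total variation terms vanish by dominated convergence. The result follows from Theorem~\ref{thm:cts}.
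\end{proof}

\end{document}
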